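\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\B}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\epsilon\varepsilon

\title[Runge pairs for smooth Whitney jets]{Runge pairs for smooth Whitney jets and operators with a single characteristic direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of constant coefficient operators with a single characteristic direction, Cia\'s and Kalmes gave one sufficient and one necessary geometric condition for closed sets $F_1\subset F_2$ to form a Runge pair for smooth Whitney jets. We determine which of the two is the right one. If the symbol vanishes on a complex line in the characteristic direction, the sufficient condition is necessary for all closed sets. For every other operator of the class, the necessary condition is sufficient whenever $F_1$ and $F_2$ are locally contractible, and this hypothesis cannot be omitted. For the heat and the Schr\"odinger operator, among others, no topological criterion covers all closed sets: in every dimension there is a compact set whose Runge property is destroyed by a homeomorphism of the space variables.
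\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Runge, Lax \cite{Lax} and Malgrange \cite{Malgrange}, solutions of an elliptic equation on a small set can be approximated by solutions on a larger one unless the larger set fills a hole of the smaller. Jones \cite{Jones} found that for the heat equation one has to look for holes in every time slice. Results of this kind for more general non-elliptic operators are due to Kalmes \cite{Kalmes} and to Debrouwere and Kalmes \cite{DK}. All of them concern open sets.

Cia\'s and Kalmes \cite{CK1} took up the problem for closed sets $F_1\subset F_2$ in $\R^d$. They call $(F_1,F_2)$ a \emph{$P$-Runge pair} if the smooth Whitney jets on $F_2$ annihilated by $P(D)$ restrict to a dense subspace of those on $F_1$, and they characterize these pairs for elliptic $P$. To describe their non-elliptic result, let $d=n+1\geq2$, write $(t,x)\in\R\times\R^n$, and denote the dual variables by $(\omega,\xi)$. For a polynomial $P$ of degree $m\geq 1$ with principal part $P_m$, consider the hypotheses
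\begin{itemize}
\item[(P1)] the set of real zeros of $P_m$ is $\R\times\{0\}$;
\item[(P2)] $P_m(\omega,0,\ldots,0,\xi_n)$ does not depend on $\omega$.
\end{itemize}
For the pair $(F_1,F_2)$ there is a hyperplane condition and a slab condition:
\begin{itemize}
\item[(H)] for no $c\in\R$ does $F_2$ contain a bounded connected component of $(\{c\}\times\R^n)\setminus F_1$;
\item[(S)] for no bounded open interval $I$ does $F_2$ contain a bounded connected component of $(I\times\R^n)\setminus F_1$.
\end{itemize}
Under (P1) and (P2), \cite[Theorem B]{CK1} says that (H) is sufficient and (S) is necessary for $(F_1,F_2)$ to be a $P$-Runge pair. The conditions are shown there to be equivalent if $F_2=\R^d$ and $\partial F_1$ is a $C^1$-hypersurface which is nowhere characteristic or, for $d=2$, a curve along which $t$ has no local extremum. No non-empty compact $F_1$ has such a boundary. In the sequel \cite{CK2}, the same authors construct zero solutions with partially bounded support for operators with larger characteristic cones and apply them to Runge pairs, also for Whitney jets. For a single characteristic direction their hypothesis of orthogonal degeneracy is (P2), up to a rotation.

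The present article deals with the gap between (H) and (S). We call $\zeta\in\C^n$ a \emph{vertical zero} of $P$ if $P(\omega,\zeta)=0$ for all $\omega$.\\

\textbf{Theorem A.} \textit{Let $P$ satisfy {\upshape(P1)} and let $F_1\subset F_2$ be closed subsets of $\R^d$.}
\begin{itemize}
\item[(a)] \textit{If $P$ has a vertical zero, then $(F_1,F_2)$ is a $P$-Runge pair if and only if {\upshape(H)} holds.}
\item[(b)] \textit{If $P$ has no vertical zero and satisfies {\upshape(P2)}, and if $F_1$ and $F_2$ are locally contractible, then $(F_1,F_2)$ is a $P$-Runge pair if and only if {\upshape(S)} holds.}
\end{itemize}
\medskip

Thus, for every operator in \cite[Theorem B]{CK1}, we characterize all locally contractible Runge pairs. Topological submanifolds with or without boundary, sets which locally lie above the graph of a continuous function, convex sets and semialgebraic sets are locally contractible, and so are the sets in the equivalence from \cite{CK1}. No transversality is required, and $F_2$ need not be $\R^d$. The two cases do differ: with $F_2=\R^d$, the sphere $F_1=\{t=0,\ |x|=1\}$ satisfies (S) but not (H).

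One would like to have a criterion of the same kind for all closed sets. Our second theorem shows that there is none for the following operators.
\begin{itemize}
\item[(P3)] $P=\sum_{j/r+|\alpha|/m\leq1}c_{j,\alpha}\,\omega^j\xi^\alpha$, where $1\leq r<m$, $c_{r,0}\neq0$, and $\sum_{|\alpha|=m}c_{0,\alpha}\xi^\alpha$ has no zero in $\R^n\setminus\{0\}$.
\end{itemize}
Such a $P$ satisfies (P1) and (P2) and has no vertical zero. The heat and the Schr\"odinger operator are examples.\\

\textbf{Theorem B.} \textit{Let $d\geq2$.}
\begin{itemize}
\item[(a)] \textit{For every $P$ satisfying {\upshape(P1)} and {\upshape(P2)} there is a compact $F\subset\R^d$ such that $(F,\R^d)$ satisfies {\upshape(S)} but is not a $P$-Runge pair.}
\item[(b)] \textit{For every $P$ satisfying {\upshape(P3)} there are a compact $F\subset\R^d$ and a homeomorphism $h(t,x)=(t,h_0(x))$ of $\R^d$ such that $(F,\R^d)$ is a $P$-Runge pair while $(h(F),\R^d)$ is not.}
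\end{itemize}
\medskip

The model operators of \cite{CK1} are $P=c\omega^k+R(\xi)$ with $R$ elliptic of degree greater than $k$. Each of them has a vertical zero or satisfies (P3), so either (H) characterizes all its Runge pairs or no condition invariant under such homeomorphisms does. We do not know whether Theorem B(b) extends to all $P$ with (P1), (P2) and without vertical zeros.

Section \ref{sec:prelim} collects the known tools. Theorem A(a) is proved in Section \ref{sec:closed}, together with an improved sufficient condition for arbitrary closed sets. Section \ref{sec:lc} derives Theorem A(b) from it by Alexander duality. Section \ref{sec:walls} contains a unique continuation result, on which the proof of Theorem B in Section \ref{sec:cantor} rests.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{Hor}; in particular $D=-i\partial$. We set
\[L(\omega,\xi)=P(-\omega,-\xi)=\sum_{j=0}^r q_j(\xi)\,\omega^j\]
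and write $L$ also for the operator $L(D_t,D_x)$. Each of (P1), (P2), (P3) holds for $L$ if it holds for $P$, and $P$ has a vertical zero precisely when $q_0,\ldots,q_r$ have a common zero in $\C^n$. In $\R^n$ we write $B_a=\{|x|<a\}$, $S_a=\{|x|=a\}$ and $\Sigma(a,b)=\{a<|x|<b\}$. For a distribution $u$ in $(t,x)$ and a test function $\phi$ in $x$, the distribution $u_\phi$ in $t$ is defined by $\langle u_\phi,\varphi\rangle=\langle u,\varphi\otimes\phi\rangle$.

Whitney jets enter only through the following criterion.

\begin{theorem}[{\cite[Theorem 5]{CK1}}]\label{thm:dual}
Closed sets $F_1\subset F_2$ form a $P$-Runge pair if and only if every $u\in\E'(\R^d)$ with $\supp u\subset F_2$ and $\supp Lu\subset F_1$ satisfies $\supp u\subset F_1$.
\end{theorem}

By a \emph{leaf} of an open set $X\subset\R^d$ we mean a connected component of one of the sets $X\cap(\{c\}\times\R^n)$. The next lemma is the form of Holmgren's theorem used in \cite{CK1,Kalmes}.

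\begin{lemma}\label{lem:holmgren}
Assume {\upshape(P1)}. If $u\in\D'(X)$ and $Lu=0$, then $\supp u$ contains every leaf of $X$ which it meets.
\end{lemma}

\begin{proof}
By \cite[Theorem 8.6.8]{Hor}, a zero solution on an open convex set $X_2$ which vanishes on an open convex subset $X_1$ is zero, provided every characteristic hyperplane meeting $X_2$ meets $X_1$. Let $I\times B\subset X$ be the product of an open interval and an open ball. If $u$ vanishes on a smaller product $I'\times B'$, it therefore vanishes on $I'\times B$. So $\supp u$ meets each leaf in a relatively open and closed set.
\end{proof}

In particular, (H) is sufficient by Theorem \ref{thm:dual}. Next we recall the zero solutions of \cite[Theorem 5]{Kalmes} and \cite[Theorem 2]{CK2}, with a short proof of the version we need. Fix $s>1$ with $s(1-1/m)<1$, and let $G^s_c$ be the algebra of compactly supported functions of Gevrey class $s$ on $\R$. It admits partitions of unity.

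\begin{lemma}\label{lem:zero}
Assume {\upshape(P1)} and {\upshape(P2)}. There is a linear map $f\mapsto v_f$ from $G^s_c$ to $C^\infty(\R^d)$ with $Lv_f=0$, $v_f(t,0)=f(t)$ and $\supp v_f\subset\supp f\times\R^n$.
\end{lemma}

\begin{proof}
Up to a constant factor, $L(\omega,0,\ldots,0,z)$ equals $p(\omega,z)=z^m+\sum_{k<m}p_k(\omega)z^k$ with $\deg p_k<m-k$. Let $K(\omega,y)$ solve $p(\omega,D_y)K=0$ with $K(\omega,0)=1$ and $D_y^kK(\omega,0)=0$ for $0<k<m$. It is entire in $\omega$, say $K=\sum_l\kappa_l(y)\omega^l$. With $M=(1+|\omega|)^{1-1/m}$ we have $|p_k|\leq CM^{m-k}$, so Gronwall's inequality gives $|D_y^kK|\leq C_kM^ke^{CM|y|}$ for all $k$. Since $|\hat f(\omega)|\leq C\exp(-c|\omega|^{1/s})$ on $\R$,
\[v_f(t,x)=\frac1{2\pi}\int e^{it\omega}K(\omega,x_n)\hat f(\omega)\,d\omega\]
is a smooth zero solution with $v_f(t,0)=f(t)$. Cauchy's inequalities allow termwise integration. Thus $v_f=\sum_l\kappa_l(x_n)D_t^lf(t)$, which shows the inclusion of supports.
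\end{proof}

This gives the necessity of (S), as in \cite[Theorem 19]{CK1}. Indeed, let $W\subset F_2$ be a bounded component of $(I\times\R^n)\setminus F_1$ and $(t_0,x_0)\in W$. Choose $f$ with support in $I$ and $f(t_0)\neq0$. Then $u=1_Wv_f$ satisfies $\supp u\subset F_2$ and $\supp Lu\subset F_1$, while $(t_0,x_0)\in\supp u$ by Lemma \ref{lem:holmgren}.

\section{Runge pairs for arbitrary closed sets}\label{sec:closed}

Vertical zeros give rise to zero solutions supported in a single hyperplane. (The real ones govern the existence of spatially tempered null solutions, see \cite{Sasane}.)

\begin{proof}[Proof of Theorem A(a)]
Only the necessity of (H) has to be shown. Let $\zeta$ be a common zero of the $q_j$ and let $\{c\}\times G\subset F_2$ be a bounded leaf of $\R^d\setminus F_1$. Put $u=\delta_c\otimes(1_Ge^{i\zeta\cdot x})$. Then $\supp u=\{c\}\times\overline G$ lies in $F_2$ but not in $F_1$, and
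\[Lu=\sum_jD_t^j\delta_c\otimes q_j(D_x)(1_Ge^{i\zeta\cdot x})\]
is supported in $\{c\}\times\partial G\subset F_1$. Now apply Theorem \ref{thm:dual}.
\end{proof}

As a consequence, all additional hypotheses can be removed from \cite[Corollary 24]{CK1}.

\begin{corollary}
Closed sets $F_1\subset F_2$ in $\R^2$ form a Runge pair for $\partial_1^2-\partial_2^2$ if and only if there is no characteristic line $H$ for which $F_2$ contains a bounded component of $H\setminus F_1$.
\end{corollary}

\begin{proof}
A pair is a Runge pair for a product exactly when it is one for both factors \cite[Corollary 8]{CK1}. After a rotation, Theorem A(a) applies to each of $\partial_1\pm\partial_2$.
\end{proof}

Without vertical zeros, the support of a zero solution is never thin in time. The proof resembles that of McCoy's theorem on zero divisors in polynomial rings \cite{McCoy}.

\begin{prop}\label{prop:thin}
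Assume that $P$ has no vertical zero. Let $I$ be an open interval, $B\subset\R^n$ an open ball, and $u\in\D'(I\times B)$ a distribution of finite order with $Lu=0$. If $\supp u\subset A\times B$ with $A$ closed and nowhere dense in $I$, then $u=0$.
\end{prop}

\begin{proof}
For $k\geq0$ let $\mathcal F_k$ be the space of those $w\in\D'(I\times B)$ for which every $w_\phi$, $\phi\in\D(B)$, is the $k$-th derivative of a continuous function on $I$. These spaces increase with $k$ and are invariant under $D_x$, and $u$ belongs to one of them. Every $w\in\C[D_x]u$ satisfies $Lw=0$ and is supported in $A\times B$; so $w=0$ if $w\in\mathcal F_0$.

Suppose $u\neq0$. We show for $j=r,r-1,\ldots,-1$ that there is a non-zero $w\in\C[D_x]u$ with $q_i(D_x)w=0$ for all $i>j$. For $j=r$ take $w=u$. Given such a $w$ for some $j\geq0$, every $w'\in\C[D_x]w$ satisfies
\[D_t^jq_j(D_x)w'=-\sum_{i<j}D_t^iq_i(D_x)w'.\]
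If $w'\in\mathcal F_k$ with $k\geq1$, the right hand side lies in $\mathcal F_{k+j-1}$, and hence $q_j(D_x)w'\in\mathcal F_{k-1}$. Consequently $q_j(D_x)^lw=0$ for large $l$. The last non-zero term of this sequence has the required property for $j-1$.

In the end we obtain $w\neq0$ annihilated by all $q_i(D_x)$. By Hilbert's Nullstellensatz the $q_i$ generate the unit ideal, a contradiction.
\end{proof}

For hypoelliptic $P$ the next theorem is essentially contained in \cite[Theorem 16]{CK1}. We need it in general, for instance for the Schr\"odinger operator.

\begin{theorem}\label{thm:generic}
Let $P$ satisfy {\upshape(P1)} and have no vertical zero. If $(F_1,F_2)$ is not a $P$-Runge pair, there are a non-empty open set $U\subset\R^d\setminus F_1$ and a compact set $K\subset F_2$ which contains every leaf of $\R^d\setminus F_1$ meeting $U$. In particular, $(F_1,F_2)$ is a $P$-Runge pair if the requirement in {\upshape(H)} is met for a dense set of $c$.
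\end{theorem}

\begin{proof}
Theorem \ref{thm:dual} provides $u\in\E'$ with $K=\supp u\subset F_2$ and $\supp Lu\subset F_1$, and a product $I\times B\subset\R^d\setminus F_1$ which meets $K$. By Lemma \ref{lem:holmgren}, $K\cap(I\times B)=A\times B$ with $A$ closed in $I$. By Proposition \ref{prop:thin}, $A$ contains an open interval $I'$. Lemma \ref{lem:holmgren} shows that $U=I'\times B$ is as required.
\end{proof}

\section{Runge pairs for locally contractible sets}\label{sec:lc}

We use singular homology and \v Cech cohomology with rational coefficients, and two facts from topology. First, a closed locally contractible subset of $\R^d$ is a retract of a neighborhood \cite[IV.8.12]{Dold}. Second, for compact sets $A\subset K$ in $\R^d$ there is a duality isomorphism
\begin{equation}\label{eq:duality}
\check H^{d-1}(K,A)\cong H_1(\R^d\setminus A,\R^d\setminus K),
\end{equation}
which is natural with respect to inclusions \cite[VIII.7.2]{Dold}.

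Given $F_1\subset F_2$ and $R>0$, let $A_i$ and $K_i$ be the intersections of $F_1$ and $F_2$, respectively, with the closed ball of radius $R+i$ about the origin, $i=0,1,2$.

\begin{lemma}\label{lem:rank}
If $F_1$ and $F_2$ are locally contractible, the restriction map $\check H^{d-1}(K_2,A_2)\to\check H^{d-1}(K_0,A_0)$ has finite rank.
\end{lemma}

\begin{proof}
Let $\Pi$ be the union of the closed cubes of a grid which meet $K_1$. If the grid is fine enough, a neighborhood retraction onto $F_2$ maps $\Pi$ into $K_2$. So the inclusion $K_1\to K_2$ factors through a finite polyhedron and has finite rank in cohomology. The same applies to $A_0\to A_1$.

Hence all classes in a subspace of finite codimension of $\check H^{d-1}(K_2,A_2)$ restrict to zero in $\check H^{d-1}(K_1)$. By exactness, the restriction of such a class to $(K_1,A_1)$ is the coboundary of some $y\in\check H^{d-2}(A_1)$. Its restriction to $(K_0,A_0)$ is then the coboundary of $y|_{A_0}$, which lies in a fixed finite dimensional space.
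\end{proof}

\begin{proof}[Proof of Theorem A(b)]
We know that (S) is necessary. Assume that (S) holds but $(F_1,F_2)$ is not a $P$-Runge pair. By Theorem \ref{thm:generic} there are an open interval $I$, a point $x_0$ and $R>0$ such that, for each $t\in I$, the point $(t,x_0)$ lies in a leaf $C_t\subset K_0$ of $\R^d\setminus F_1$. As $\overline{C_t}\setminus C_t\subset A_0$, the leaf $C_t$ is a closed cooriented hypersurface of the open set $\R^d\setminus A_0$. It does not meet $\R^d\setminus K_0$. So the intersection number with $C_t$ is a linear form $\iota_t$ on $H_1(\R^d\setminus A_0,\R^d\setminus K_0)$.

Let $N\in\N$. In $I$ choose bounded open intervals and points
\[I_0<t_1<I_1<\cdots<t_N<I_N,\]
as well as $s_j\in I_j$. By (S), the component of $(I_j\times\R^n)\setminus F_1$ through $(s_j,x_0)$ is not contained in $K_2$. It therefore contains a path $\gamma_j$ from $(s_j,x_0)$ to a point outside $K_2$. For $1\leq j\leq N$ let $z_j$ consist of $\gamma_{j-1}$ run backwards, the segment from $(s_{j-1},x_0)$ to $(s_j,x_0)$, and $\gamma_j$. This is a relative cycle of $(\R^d\setminus A_2,\R^d\setminus K_2)$. It misses $C_{t_i}$ for $i\neq j$ and crosses $C_{t_j}$ once, transversally. Thus $\iota_{t_i}(z_j)=\delta_{ij}$, and the map
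\[H_1(\R^d\setminus A_2,\R^d\setminus K_2)\to H_1(\R^d\setminus A_0,\R^d\setminus K_0)\]
has rank at least $N$. Since $N$ is arbitrary, \eqref{eq:duality} contradicts Lemma \ref{lem:rank}.
\end{proof}

\begin{remark}
Local contractibility was used only through Lemma \ref{lem:rank}, for one arbitrarily large $R$. So Theorem A(b) also holds if $F_2=\R^d$ and $F_1$ is any compact set with $\dim\check H^{d-2}(F_1)<\infty$. For $d=2$ these are all compact sets with finitely many components.
\end{remark}

\section{Zero solutions behind two perforated walls}\label{sec:walls}

Throughout this section we assume (P3). We normalize $L$ to be monic in $\omega$ and put $\beta=m/r>1$, so that $\deg q_j\leq\beta(r-j)$. Let $\B_k$ be the set of all $u\in H^{-k}(\R^d)$ of norm at most $1$ with support in $\R\times\overline{B_2}$. It is weakly sequentially compact, invariant under translations in $t$, and increases with $k$.

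\begin{lemma}\label{lem:time}
For $k\in\N$ there are $C>0$ and $\ell\geq k$ with the following property. If $Y\subset\R^n$ is open, $u\in\B_k$, $Lu=0$ in $\R\times Y$ and $\phi\in\D(Y)$, then $u_\phi$ is smooth and
\[\sup_{\R}|D_t^Mu_\phi|\leq C^{M+1}\|\phi\|_{H^{\ell+\beta M}},\qquad M\in\N_0.\]
\end{lemma}

\begin{proof}
We have $\|u_\phi\|_{H^{-k}(\R)}\leq\|\phi\|_{H^k}$. Let $\sum_{j<r}p_{M,j}(\xi)\omega^j$ be the remainder of $\omega^M$ upon division by $L$. The recursion $p_{M+1,j}=p_{M,j-1}-q_jp_{M,r-1}$, with $p_{M,-1}=0$, yields $|p_{M,j}(\xi)|\leq C^M(1+|\xi|)^{\beta(M-j)}$. Since $D_t^Mu_\phi=\sum_{j<r}D_t^ju_{p_{M,j}(-D)\phi}$, we obtain
\[\|D_t^Mu_\phi\|_{H^{-k-r}(\R)}\leq C^{M+1}\|\phi\|_{H^{k+\beta M}}.\]
Used for $M$ and for $M+k+r+1$, this bounds $D_t^Mu_\phi$ in $H^1(\R)$, with $\ell=k+\beta(k+r+1)$.
\end{proof}

For $\tau>0$ we define closed sets of times
\[T^0(\tau)=\R\setminus\bigcup_{j\in\Z}\big((6j-1)\tau,(6j+1)\tau\big),\qquad T^1(\tau)=T^0(\tau)+3\tau.\]
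Their interiors cover $\R$. For $a<b$ we think of $T^0(\tau)\times S_a$ and $T^1(\tau)\times S_b$ as two walls which open in turn. At every time at least one of them is closed, so Lemma \ref{lem:holmgren} cannot reach the inside. Nevertheless, they hide nothing in the limit $\tau\to0$.

\begin{prop}\label{prop:walls}
Let $0\leq a'<a<b$. Let $u^\tau\in\B_k$ converge weakly to $u$ along a sequence $\tau\to0$, and assume that
\begin{itemize}
\item[(i)] $Lu^\tau=0$ in $(\R\times\Sigma(a',b))\setminus(T^0(\tau)\times S_a)$,
\item[(ii)] $u^\tau=0$ in $(\R\setminus T^1(\tau))\times\Sigma(a,b)$.
\end{itemize}
Then $u=0$ in $\R\times\Sigma(a',a)$.
\end{prop}

\begin{proof}
Fix a unit vector $\nu\in\R^n$. Below, $\tau$ is small, and $C,c$ denote varying positive constants which depend only on $L,k,a',a,b,\nu$ and the fixed cut-off functions.

\emph{Step 1: $u^\tau$ is exponentially small between the walls.} Let $\lambda\geq2$ be an integer and $N=\lceil\ell+\beta\lambda\rceil+m$. We take an Ehrenpreis cut-off function $\chi\in\D(B_b)$, equal to $1$ on $B_{(a+b)/2}$, with $|D^\alpha\chi|\leq(CN)^{|\alpha|}$ for $|\alpha|\leq N$ \cite[Theorem 1.4.2]{Hor}. Consider
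\begin{equation}\label{eq:phi}
\phi=D^\alpha\big((D^\gamma\chi)e^{-i\xi\cdot x}\big),\qquad\gamma\neq0,\quad|\alpha|+|\gamma|\leq m,\quad\xi\in\C^n,\quad|\xi|\leq2\lambda.
\end{equation}
Then $\phi\in\D(\Sigma(a,b))$ and $\|\phi\|_{H^{\ell+\beta\lambda}}\leq C^\lambda\lambda^{\beta\lambda}$. By (ii), each $t$ lies within $3\tau$ of a point near which $u^\tau_\phi$ vanishes. Taylor's formula and Lemma \ref{lem:time} give
\[|u^\tau_\phi(t)|\leq\frac{(3\tau)^\lambda}{\lambda!}\,C^\lambda\lambda^{\beta\lambda}\leq(C_0\tau\lambda^{\beta-1})^\lambda\]
with $C_0$ independent of $\lambda$ and $\tau$. From now on let $\lambda$ be the largest integer with $C_0\tau\lambda^{\beta-1}\leq e^{-1}$. Then $\lambda\to\infty$ as $\tau\to0$, and
\begin{equation}\label{eq:small}
\sup_\R|u^\tau_\phi|\leq e^{-\lambda},\qquad c\lambda\leq\tau\lambda^\beta\leq C\lambda.
\end{equation}
In particular, fixed powers of $1/\tau$ are bounded by $\lambda^C$.

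\emph{Step 2: localization around an opening of the inner wall.} Fix $\theta\in\D(-\frac72,\frac72)$ with $\theta=1$ on $[-\frac52,\frac52]$, and $0\leq\varphi\in\D(-\frac12,\frac12)$ with integral $1$. Put
\[\theta_\tau(t)=\theta(t/\tau),\qquad\varphi_\tau(t)=\tau^{-1}\varphi(t/\tau),\qquad w=\theta_\tau\chi u^\tau.\]
Then $Lw=g+g'$ with $g=\chi L(\theta_\tau u^\tau)$ and $g'=[L,\chi](\theta_\tau u^\tau)$. We have $\|g\|_{H^{-k-m}}\leq\lambda^C$. Applying (i) to $\chi\theta_\tau Lu^\tau$ and (ii) to $\chi[L,\theta_\tau]u^\tau$, we find
\begin{equation}\label{eq:suppg}
\supp g\subset\big(\{\tau\leq|t|\leq\tfrac72\tau\}\times\overline{B_a}\big)\cup\big(\{|t|\leq\tfrac72\tau\}\times\{|x|\leq a'\}\big).
\end{equation}
Define $f\in\E'(\R^n)$ by $\langle f,\psi\rangle=\langle w,\varphi_\tau\otimes\psi\rangle$. We are going to estimate $\hat f(\xi)$ for
\[\xi=\eta+iz\nu,\qquad\eta\in\R^n,\quad|\eta|\leq\sqrt\lambda,\qquad\Re z\geq0,\quad|z|\leq\lambda.\]

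The polynomial $L(\cdot,\xi)$ has $r$ zeros. Hence there is $\kappa\in\{0,\ldots,r\}$ such that the line $\Im\omega=\kappa$ has distance at least $\frac12$ from all of them. The function
\[\Phi(t)=\frac1{2\pi}\int_{\Im\omega=\kappa}e^{-it\omega}\,\frac{\hat\varphi(-\tau\omega)}{L(\omega,\xi)}\,d\omega\]
solves $L(-D_t,\xi)\Phi=\varphi_\tau$. Therefore $\hat f(\xi)=\langle g+g',\Phi(t)e^{-i\xi\cdot x}\rangle$. By the Paley--Wiener estimate for $\hat\varphi$,
\begin{equation}\label{eq:Phi}
|\Phi^{(j)}(t)|\leq C_j\tau^{-j-1}e^{t\kappa+\tau|\kappa|/2}.
\end{equation}
In particular, $|\Phi^{(j)}(t)|\leq\lambda^C$ for $|t|\leq4\tau$ and $j\leq k+m$.

The contribution of $g'$ is a finite linear combination of integrals $\int\theta_\tau\Phi^{(j)}u^\tau_\phi\,dt$ with $j\leq r$ and $\phi$ as in \eqref{eq:phi}. By \eqref{eq:small} it is at most $\lambda^Ce^{-\lambda}$. In the contribution of $g$ we insert a cut-off function which is $1$ near the set in \eqref{eq:suppg} and is supported within $\tau/4$ in $t$ and $1/\lambda$ in $x$ of it. As $|e^{-i\xi\cdot x}|=e^{(\Re z)\nu\cdot x}$, the entire function $G(z)=e^{-az}\hat f(\eta+iz\nu)$ satisfies
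\begin{equation}\label{eq:G}
|G(z)|\leq\lambda^C\Big(\max_{j\leq k+m}\ \sup_{\frac34\tau\leq|t|\leq4\tau}|\Phi^{(j)}(t)|+e^{-(a-a')\Re z}+e^{-\lambda}\Big).
\end{equation}
Thus $|G|\leq\lambda^C$ on the half disc $\Re z\geq0$, $|z|\leq\lambda$.

\emph{Step 3: an exponential gain on an arc.} Let $L_0$ be the sum of the terms of $L$ with $j\beta+|\alpha|=m$. The zeros $\omega_1,\ldots,\omega_r$ of $L_0(\cdot,\nu)$ are different from $0$, by ellipticity. The zeros of $L_0(\cdot,ie^{i\vartheta}\nu)$ are $e^{i\beta(\vartheta+\pi/2)}\omega_l$. So there is a non-degenerate compact arc $\Gamma\subset\{e^{i\vartheta}:|\vartheta|<\pi/2\}$ on which none of them is real.

For $z=\lambda e^{i\vartheta}$, the monic polynomials $\omega\mapsto\lambda^{-m}L(\lambda^\beta\omega,\xi)$ converge to $L_0(\cdot,ie^{i\vartheta}\nu)$ as $\lambda\to\infty$, uniformly in $\vartheta$ and $\eta$. Hence there is $c_0>0$ such that $L(\cdot,\xi)$ has no zero with $|\Im\omega|\leq2c_0\lambda^\beta$ if $z\in\lambda\Gamma$. For these $z$ we may move the line of integration in $\Phi$, and \eqref{eq:Phi} holds with $\kappa=\pm c_0\lambda^\beta$. Choosing the sign opposite to that of $t$, we get
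\[|\Phi^{(j)}(t)|\leq\lambda^Ce^{-c_0\tau\lambda^\beta/4},\qquad|t|\geq\tfrac34\tau,\quad j\leq k+m.\]
Since $\Re z\geq c\lambda$ on $\lambda\Gamma$, \eqref{eq:small} and \eqref{eq:G} yield $|G|\leq\lambda^Ce^{-c\lambda}$ on $\lambda\Gamma$.

By Hopf's lemma, the harmonic measure of $\Gamma$ in the right half of the unit disc is at least $c\sigma$ at the points $\sigma\in(0,\frac12]$. The two constants theorem now provides $\delta\in(0,a-a')$, independent of $\tau$ and $\eta$, with
\begin{equation}\label{eq:drop}
|\hat f(\eta+i\sigma\nu)|\leq\lambda^Ce^{(a-2\delta)\sigma},\qquad|\eta|\leq\sqrt\lambda,\quad0<\sigma\leq\lambda/2.
\end{equation}

\emph{Step 4: conclusion.} Let $Y=\{x\in B_a:x\cdot\nu>a-\delta\}\subset\Sigma(a',a)$ and $\psi\in\D(Y)$. We have
\[\langle f,\psi\rangle=(2\pi)^{-n}\int_{\R^n}\hat f(\eta+i\sigma\nu)\,\hat\psi(-\eta-i\sigma\nu)\,d\eta,\]
where $|\hat\psi(-\eta-i\sigma\nu)|\leq C_{\psi,j}(1+|\eta|)^{-j}e^{-(a-\delta)\sigma}$ for every $j$. For $|\eta|\leq\sqrt\lambda$ we use \eqref{eq:drop}, and otherwise the trivial bound $|\hat f(\eta+i\sigma\nu)|\leq\lambda^C(1+|\eta|)^ke^{b\sigma}$. For $j>k+n$ this gives
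\[|\langle f,\psi\rangle|\leq C_{\psi,j}\,\lambda^C\big(e^{-\delta\sigma}+e^{b\sigma}\lambda^{(k+n-j)/2}\big).\]
We take $\sigma$ to be a large fixed multiple of $\log\lambda$, and then $j$ large. It follows that
\[\Big|\int\varphi_\tau u^\tau_\psi\,dt\Big|=|\langle f,\psi\rangle|\leq C_\psi/\lambda.\]
By Lemma \ref{lem:time}, the $u^\tau_\psi$ are Lipschitz continuous, uniformly in $\tau$. So $|u^\tau_\psi(t)|\leq C_\psi(\lambda^{-1}+\tau)$ for $|t|\leq3\tau$. Hypotheses (i) and (ii) are invariant under translations by $6\tau\Z$, so this holds for all $t$. Thus $u=0$ in $\R\times Y$. Finally, $Lu=0$ in $\R\times\Sigma(a',a)$ and $\nu$ was arbitrary, so Lemma \ref{lem:holmgren} completes the proof.
\end{proof}

\section{Runge pairs and homeomorphisms of the space variables}\label{sec:cantor}

We start from the wall $[0,1]\times S_1$ and repeatedly replace every wall by two perforated ones. Let $\boldsymbol\tau=(\tau_\epsilon)$ be a family of positive numbers indexed by the finite words $\epsilon$ in the letters $0,1$. Call a sequence $\rho=(\rho_N)_{N\geq0}$ \emph{admissible} if $\rho_0=1$ and $0<\rho_N\leq\rho_{N-1}/4$. Set
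\[T_\emptyset=[0,1],\qquad T_{\epsilon i}=T_\epsilon\cap T^i(\tau_\epsilon),\qquad R_\epsilon=1+\sum_{N\geq1}\epsilon_N\rho_N.\]
For an infinite word $\epsilon$, let $T_\epsilon$ be the intersection of the sets belonging to its initial segments. We define
\[E_N=\bigcup_{\epsilon\in\{0,1\}^N}T_\epsilon\times S_{R_\epsilon},\qquad E=E(\boldsymbol\tau,\rho)=\bigcup_{\epsilon\in\{0,1\}^\N}T_\epsilon\times S_{R_\epsilon}.\]
By compactness of $\{0,1\}^\N$, the set $E$ is compact and contains all accumulation points of sequences $p_N\in E_N$. Every point of $E$ is within $\frac43\rho_{N+1}$ of $E_N$. Moreover, $\epsilon\mapsto R_\epsilon$ is a homeomorphism of $\{0,1\}^\N$ onto a Cantor set $Z_\rho\subset[1,\frac43]$, and it is increasing for the lexicographic order.

If the two new walls are always very close to each other, approximation fails.

\begin{prop}\label{prop:non}
Let $P$ satisfy {\upshape(P1)} and {\upshape(P2)}. For every $\boldsymbol\tau$ there is an admissible $\rho$ such that $(E(\boldsymbol\tau,\rho),\R^d)$ is not a $P$-Runge pair.
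\end{prop}

\begin{proof}
Take $0\neq f_\emptyset\in G^s_c$ with support in $[0,1]$. By partitions of unity we split recursively $f_\epsilon=f_{\epsilon0}+f_{\epsilon1}$ in $G^s_c$ with $\supp f_{\epsilon i}\subset T_{\epsilon i}$. These functions do not depend on $\rho$. With $v_f$ from Lemma \ref{lem:zero}, put
\[u_N=\sum_{\epsilon\in\{0,1\}^N}v_{f_\epsilon}1_{\{|x|<R_\epsilon\}}.\]
Then $\supp Lu_N\subset E_N$, and
\[u_N-u_{N-1}=\sum_{\epsilon\in\{0,1\}^{N-1}}v_{f_{\epsilon1}}1_{\{R_\epsilon\leq|x|<R_\epsilon+\rho_N\}}\]
has $L^1$-norm at most $C_N\rho_N$, with $C_N$ independent of $\rho$. Choose $\rho$ admissible with $C_N\rho_N\leq2^{-N}$. Then $u_N$ converges in $L^1$ to a compactly supported $u$ with $\supp Lu\subset E$. On $\R\times B_1$, which is disjoint from $E$, we have $u=v_{f_\emptyset}\neq0$. Theorem \ref{thm:dual} gives the assertion.
\end{proof}

If instead the walls alternate very quickly, approximation holds.

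\begin{prop}\label{prop:yes}
Let $P$ satisfy {\upshape(P3)}. There are $\boldsymbol\tau$ and an admissible $\rho$ such that $(E(\boldsymbol\tau,\rho),\R^d)$ is a $P$-Runge pair.
\end{prop}

\begin{proof}
Let $\psi_1,\psi_2,\ldots$ be the rational translates and dilates of a non-negative test function whose support is the closed unit ball of $\R^d$. A distribution vanishes on an open set if it annihilates all $\psi_l$ supported there.

We choose the parameters inductively, together with numbers $\delta_N>0$, starting from $\delta_0=1$. Suppose that $E_{N-1}$ and $\delta_{N-1}$ are defined. Put $\rho_N=\min\{\rho_{N-1}/4,\delta_{N-1}/2\}$. Let $a_1<\cdots<a_J$ be the radii $R_\epsilon$, $\epsilon\in\{0,1\}^{N-1}$, and let $\tau_1,\ldots,\tau_J$ stand for the corresponding $\tau_\epsilon$, which are yet to be chosen. Set $b_j=a_j+\rho_N$, $b_0=0$ and $a_{J+1}=\infty$, so that $b_j<a_{j+1}$. Let $\Psi_N$ consist of those of $\psi_1,\ldots,\psi_N$ whose support meets none of the shells $\{a_j\leq|x|\leq b_j\}$.

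For $0\leq j\leq J$ put
\[W_j=\bigcup_{1\leq i\leq j}\big(T^0(\tau_i)\times S_{a_i}\big)\cup\big(T^1(\tau_i)\times S_{b_i}\big).\]
We say that $u\in\B_N$ is \emph{of type $j$} if
\[Lu=0\ \text{ in }(\R\times B_{a_{j+1}})\setminus W_j\qquad\text{and}\qquad u=0\ \text{ in }\R\times\Sigma(b_j,a_{j+1}).\]
We claim that $\tau_1,\ldots,\tau_J$ can be chosen successively so that, for each $j$,
\begin{equation}\label{eq:claim}
|\langle u,\psi\rangle|<1/N\quad\text{for $u$ of type $j$ and $\psi\in\Psi_N$ supported in $\R\times B_{a_{j+1}}$.}
\end{equation}
For $j=0$ this follows from Lemma \ref{lem:holmgren}. Suppose that \eqref{eq:claim} holds for $j-1$ and that no $\tau_j$ works. As $\Psi_N$ is finite, there are $\psi\in\Psi_N$ supported in $\R\times B_{a_{j+1}}$, a sequence of values $\tau_j=\tau\to0$, and $u^\tau$ of type $j$ with $|\langle u^\tau,\psi\rangle|\geq1/N$. We may assume that $u^\tau$ converges weakly to some $u\in\B_N$.

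The support of $\psi$ is connected and $u^\tau$ vanishes in $\R\times\Sigma(b_j,a_{j+1})$, so $\psi$ is supported in $\R\times B_{a_j}$. By Lemma \ref{lem:holmgren}, $u^\tau=0$ in $(\R\setminus T^1(\tau))\times\Sigma(a_j,a_{j+1})$. Proposition \ref{prop:walls} with $(a',a,b)=(b_{j-1},a_j,b_j)$ shows that $u$ is of type $j-1$. But $|\langle u,\psi\rangle|\geq1/N$, a contradiction. This proves the claim, and $E_N\subset W_J$ is now defined.

By Lemma \ref{lem:holmgren}, every $u\in\B_N$ with $\supp Lu\subset E_N$ is of type $J$. From \eqref{eq:claim} and the weak compactness of $\B_N$ we obtain $\delta_N>0$ such that
\begin{equation}\label{eq:stable}
|\langle u,\psi\rangle|<1/N\quad\text{if $\psi\in\Psi_N$, $u\in\B_N$ and $\supp Lu$ lies within $\delta_N$ of $E_N$.}
\end{equation}
This completes the induction. Since $\frac43\rho_{N+1}\leq\delta_N$, the set $E$ lies within $\delta_N$ of $E_N$ for every $N$.

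Now let $u\in\E'$ with $\supp Lu\subset E$. By Lemma \ref{lem:holmgren} it is supported in $\R\times\overline{B_2}$, so after multiplication by a positive constant it belongs to $\B_N$ for all large $N$. The shells of step $N$ lie within $\rho_N$ of $\{|x|\in Z_\rho\}$. Hence each $\psi_l$ supported off this set belongs to $\Psi_N$ for all large $N$, and \eqref{eq:stable} gives $\langle u,\psi_l\rangle=0$. Thus $\supp u\subset\{|x|\in Z_\rho\}$. As $Z_\rho$ is nowhere dense, $\supp u$ contains no leaf of $\R^d\setminus E$. Lemma \ref{lem:holmgren} gives $\supp u\subset E$, and Theorem \ref{thm:dual} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\rho,\rho'$ be admissible. Matching the radii that belong to the same word gives an increasing homeomorphism $Z_\rho\to Z_{\rho'}$. We extend it to a homeomorphism $\sigma$ of $[0,\infty)$, by the identity on $[0,1]$, affinely on the gaps of $Z_\rho$, and by a translation beyond $\max Z_\rho$. With $h_0(x)=\sigma(|x|)x/|x|$ and $h_0(0)=0$, the homeomorphism $h(t,x)=(t,h_0(x))$ maps $E(\boldsymbol\tau,\rho)$ onto $E(\boldsymbol\tau,\rho')$ for every $\boldsymbol\tau$.

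For (b), take $\boldsymbol\tau$ and $\rho$ from Proposition \ref{prop:yes}, take $\rho'$ from Proposition \ref{prop:non}, and put $F=E(\boldsymbol\tau,\rho)$.

For (a), take $\boldsymbol\tau$ and $\rho$ from Proposition \ref{prop:yes} applied to the heat operator. Then $(E(\boldsymbol\tau,\rho),\R^d)$ satisfies (S), because (S) is necessary. This condition is preserved by $h$, so it holds for $(E(\boldsymbol\tau,\rho'),\R^d)$ whenever $\rho'$ is admissible. It remains to choose $\rho'$ by Proposition \ref{prop:non} for the given $P$.
\end{proof}

\begin{remark}
Since $T_\epsilon=T_{\epsilon0}\cup T_{\epsilon1}$, every $c\in[0,1]$ lies in $T_\epsilon$ for some infinite word $\epsilon$. So the Runge pair of Proposition \ref{prop:yes} violates (H) for all $c\in[0,1]$. For arbitrary compact sets and $P$ as in (P3), the Runge property therefore lies strictly between (S) and the sufficient condition of Theorem \ref{thm:generic}.
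\end{remark}

\end{document}
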